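\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\n}{\mathrm{n}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Equivariant asymptotics for Bohr-Sommerfeld\\
Lagrangian submanifolds without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a connected complex projective manifold of dimension $\n\ge1$, polarized by a Hermitian holomorphic line bundle $(L,h)$ with curvature $-2i\omega$, where $\omega$ is a K\"ahler form. The unit circle bundle $\pi:X\to M$ of $L^*$ carries a connection form $\alpha$ with $d\alpha=2\,\pi^*\omega$. We regard holomorphic sections of $L^{\otimes k}$ as CR functions of degree $k$ on $X$, and write $\Pi_k$ for the kernel of the orthogonal projector onto them. Our normalization is that of \cite{sz}, so that $\Pi_k(x,x)\sim(k/\pi)^{\n}$.

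A Bohr-Sommerfeld Lagrangian submanifold of $M$ is the projection of a compact Legendrian submanifold $\Lambda\subseteq X$. Write a smooth half-density on $\Lambda$ as $f$ times the Riemannian one. The construction of Borthwick, Paul and Uribe \cite{bpu} attaches to it the states
\[
u_k(x)=\int_\Lambda\Pi_k(x,y)\,f(y)\,dy .
\]

Suppose that a compact connected Lie group $G$, of dimension $\g$, acts holomorphically on $M$ and on $(L,h)$. The moment map is given by $\langle\Phi,\xi\rangle=-\alpha(\xi_X)$. We identify $\fg^*$ with $\fg$ by an invariant scalar product for which $G$ has volume one; subgroups and subspaces carry the induced measures. For a dominant weight $\lambda$, let $d_\lambda$ and $\chi_\lambda$ be the dimension and the character of the irreducible representation $V_\lambda$. The $\lambda$-isotypical component of $u_k$ is
\begin{equation}\label{eq:iso}
u_{k,\lambda}(x)=d_\lambda\int_G\chi_\lambda(g)\,u_k(gx)\,dg .
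\end{equation}

Debernardi and Paoletti \cite[Theorem 1.1]{dp} described $u_{k,\lambda}$ at the scale $k^{-1/2}$ under three assumptions: $0$ is a regular value of $\Phi$, $\Lambda$ is transversal to $\Phi^{-1}(0)$, and $\lambda$ is fixed. They obtained an expansion in descending powers of $k^{1/2}$, which begins with $k^{(\n-\g)/2}$ times a finite sum of Gaussians.

Several related results have appeared since. Without group action, Paoletti \cite{p2} added remainder estimates and Tiba \cite{tiba} computed the first correction term. Ioos \cite{i1} expanded the Hermitian product of isotropic states whose submanifolds meet cleanly, and noted that the norm of the invariant component can be treated when $0$ is a regular value and $\Lambda$ meets $\Phi^{-1}(0)$ cleanly. The scaling limits of equivariant Szeg\H{o} kernels, known at a regular value from \cite{mz} and \cite{p1}, were recently extended to a singular value by Galasso \cite{gal}. Weights growing with $k$ occur in \cite{p3} and \cite{i2}, under transversality or cleanness assumptions. We know of no result in this setting that allows a degenerate contact between $\Lambda$ and an orbit.

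In this article we remove the three assumptions. The moment map is arbitrary, the weight moves along any ray $\varpi+k\nu$, and $\Lambda$ may be tangent to the orbits. If $h$ and $\Lambda$ are real-analytic, we obtain a complete expansion at every point, with no further hypothesis. Rational powers and logarithms of $k$ appear, and the size of the expansion is governed by a volume which we now introduce.

Below, $c$ and $C$ are positive constants that may change from line to line, and $A\asymp B$ means $cA\le B\le CA$.

\begin{defn}\label{def:main}
Fix a dominant weight $\nu$, with coadjoint orbit $\cO$, and a point $x\in X$. Set $m=\pi(x)$ and $\mu=\Phi(m)$, and let $G_m\subseteq G_\mu$ be their stabilizers.
\begin{description}
\item[i):] For small $w\in T_mM$, let $x+w$ be the endpoint of the horizontal lift, starting at $x$, of the geodesic $\exp_m(\tau w)$, $0\le\tau\le1$. Then $g(x+w)=gx+gw$. Any other Heisenberg chart in the sense of \cite{sz} would serve equally well.

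\item[ii):] Suppose $\mu\in\cO$. Let $\phi_\mu$ be the character of $G_\mu$ with differential $i\mu$, and let $G_\mu$ act on $X$ by $g\star x'=\phi_\mu(g)\,gx'$. If $(g,y)\in G_\mu\times\Lambda$ and $gm$ is close to $\pi(y)$, the equation
\[
g\star(x-\delta)=e^{i\theta}\,y
\]
determines a small vector $\delta=\delta(g,y)\in T_mM$ and an angle $\theta=\theta(g,y)$. We put
\[
Y_x=\{(g,y)\in G_\mu\times\Lambda:\ gm=\pi(y)\},\qquad \zeta=e^{i\theta}\big|_{Y_x}.
\]
If $\mu\notin\cO$, we put $Y_x=\emptyset$.

\item[iii):] For $\varsigma\in Y_x$ and a small neighbourhood $U$ of $\varsigma$ in $G_\mu\times\Lambda$, set
\[
N_\varsigma=|\theta-\theta(\varsigma)|+|\delta|^2,\qquad
\cV_\varsigma(k)=k^{\n}\,\vol\big(U\cap\{N_\varsigma\le1/k\}\big).
\]

\item[iv):] The point $x$ is \emph{tame} if every $\varsigma\in Y_x$ has a smooth chart in which $N_\varsigma^2\asymp P$ for some real-analytic function $P$.

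\item[v):] For $\varsigma=(g,y)\in Y_x$, let $A_\varsigma=g^{-1}d\pi(T_y\Lambda)$, a Lagrangian subspace of $T_mM$. The \emph{excess} at $\varsigma$ is $e(\varsigma)=\dim\big(A_\varsigma\cap T_m(G_\mu m)\big)$.
\end{description}
\end{defn}

\begin{prop}\label{prop:tame}
Each of the following conditions implies that $x$ is tame:
\begin{description}
\item[a):] $h$ and $\Lambda$ are real-analytic;
\item[b):] \emph{(finite contact)} near each $y_0\in\Lambda$ lying over $G_\mu m$ one has, for some integer $r\ge1$, $\dist(\pi(y),G_\mu m)\ge c\,\dist(y,y_0)^r$;
\item[c):] \emph{(clean contact)} $Y_x$ is a submanifold, whose tangent space at each point is the kernel of $d\delta$.
\end{description}
\end{prop}

Our main result is the following. Here and later, all estimates are uniform for $w$ in bounded subsets of $T_mM$.

\begin{thm}\label{thm:main}
Fix dominant weights $\varpi$ and $\nu$, a function $f\in\mathcal C^\infty(\Lambda)$ and a point $x\in X$.
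\begin{description}
\item[i):] If $Y_x=\emptyset$, then $u_{k,\varpi+k\nu}(x+w/\sqrt k)=O(k^{-\infty})$.

\item[ii):] Suppose that $x$ is tame. Then $\zeta$ takes finitely many values $\zeta_j$ on $Y_x$. Up to $\asymp$, each $\cV_\varsigma(k)$ is independent of $U$, and is a rational power of $k$ times a non-negative integer power of $\log k$. There is an integer $q\ge1$, independent of $\varpi$ and $f$, such that
\begin{equation}\label{eq:main}
u_{k,\varpi+k\nu}\Big(x+\frac{w}{\sqrt k}\Big)\sim
\sum_j\zeta_j^k\sum_{a\in\frac1q\mathbb Z}\ \sum_{0\le b<\n+2\g}\varrho_{j,a,b}(w)\,k^a(\log k)^b ,
\end{equation}
with continuous coefficients $\varrho_{j,a,b}$. Every term with index $j$ is $O(\cV_\varsigma(k))$ for some $\varsigma$ with $\zeta(\varsigma)=\zeta_j$.

\item[iii):] Suppose that $\nu=0$ and $x$ is tame. Let $\varsigma=(g_0,y_0)\in Y_x$ have $e(\varsigma)\le2$, and assume $\int_{G_m}\chi_\varpi(g_0l)\,dl\ne0$, as is the case for $\varpi=0$. Let $p$ be the order of the character by which $G_m$ acts on the fibre $\pi^{-1}(m)$. If $f\ge0$ is supported close enough to $y_0$ and $f(y_0)>0$, then
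\[
|u_{k,\varpi}(x)|\asymp\cV_\varsigma(k)\qquad(k\to+\infty,\ k\in p\mathbb N).
\]
\end{description}
\end{thm}

The meaning of (\ref{eq:main}) is that, for every integer $R$, the finitely many terms with $a\ge-R$ approximate the left hand side up to $O(k^{-R})$. Example \ref{ex:toric} shows that logarithms do occur, that tameness cannot be dropped from ii), and that iii) fails for excess $3$.

If $\cO$ is a point, replacing the action by $\star$ reduces $\nu$ to $0$. Statements made for $\nu=0$ therefore cover all rays of weights when $G$ is a torus. Note also that the condition on the excess is automatic for $\g\le2$.

In two cases we can write down the leading term. For a Lagrangian subspace $A\subseteq T_mM$, let $w=w^\parallel+w^\perp$ be the orthogonal decomposition with $w^\parallel\in A$. For $v\in T_mM$ and a function $F$ on $T_mM$, set
\[
\gamma_A(w)=e^{-|w^\perp|^2-i\omega(w^\perp,w^\parallel)},\qquad
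(W_vF)(w)=e^{-i\omega(v,w)}F(w+v).
\]
The Gaussian $\gamma_A$ is the action-free profile found in \cite{dp}. For $\xi\in\fg$ we write $\xi_M$ for the induced vector at $m$, and $W_\xi$ for $W_{\xi_M}$. Let $\fn_\varsigma\subseteq\fg$ be the orthocomplement of $\{\xi:\xi_M\in A_\varsigma\}$.

\begin{thm}\label{thm:clean}
Suppose that the contact is clean. Let $Y_j$ be the components of $Y_x$, let $\mathrm c_j=\dim Y_j$, and let $\zeta_j$ now denote the value of $\zeta$ on $Y_j$. Then $Y_j$ contributes to (\ref{eq:main}) a series in descending powers of $k^{1/2}$, without logarithms, starting at $k^{(\n-\dim G_\mu+\mathrm c_j)/2}$. If $\nu=0$, then uniformly over \emph{all} dominant weights $\varpi$,
\begin{multline*}
u_{k,\varpi}\Big(x+\frac w{\sqrt k}\Big)=d_\varpi\Big(\frac{2k}\pi\Big)^{\n/2}\sum_j\zeta_j^k\,k^{(\mathrm c_j-\g)/2}\\
\cdot\left[\int_{Y_j}f(y)\int_{\fn_\varsigma}\chi_\varpi\big(ge^{\xi/\sqrt k}\big)\,W_\xi\gamma_{A_\varsigma}(w)\,d\xi\,d\varsigma+O\big(d_\varpi k^{-1/2}\big)\right].
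\end{multline*}
Here $\varsigma=(g,y)$, and $d\varsigma$ is the density induced by the immersion $Y_j\to G$.
\end{thm}

Under the hypotheses of \cite{dp} one has $\fn_\varsigma=\fg$ and $Y_x$ is finite. Theorem \ref{thm:clean} then recovers the expansion of that paper, and extends its leading term to weights of size $\sqrt k$. For a fixed weight and $w=0$, Theorem \ref{thm:clean} is close to what \cite{i1} gives when applied to $\Lambda$ and an isotropic orbit.

Now let $\nu=0$, and let $\varsigma=(g_0,y_0)$ be a point of finite contact with $e(\varsigma)=1$. Choose a unit vector $\xi_0\perp\fg_m$ with $(\xi_0)_M\in A_\varsigma$. In \S\ref{sub:slice} we construct a curve $(g(t),y(t))$ through $\varsigma$, with $g(t)=g_0\exp(t\xi_0+O(t^2))$, along which $\delta$ is orthogonal to $A_\varsigma+T_m(Gm)$. Write
\[
\delta(t)=t^r\delta_0+O(t^{r+1}),\qquad \theta(t)=\theta(0)+\theta_0t^s+O(t^{s+1}),
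\]
where $\delta_0\ne0$ and $s\le2r$ is as large as possible. We shall see that $3\le r+1\le s$. Put $\hat\delta=\delta_0$ if $s=2r$, and $\hat\delta=0$ if $s<2r$; in the latter case $\theta_0\neq0$.

\begin{thm}\label{thm:one}
In this situation, let $f$ be supported close enough to $y_0$. Then, uniformly for $|\varpi|\le Ck^{1/s}$,
\begin{multline*}
u_{k,\varpi}\Big(x+\frac w{\sqrt k}\Big)=d_\varpi\Big(\frac{2k}\pi\Big)^{\n/2}k^{-\frac12\dim\fn_\varsigma-\frac1s}\,\bigg[f(y_0)\int_{G_m}\zeta(g_0l,y_0)^k\\
\cdot\int_{\mathbb R}e^{i\theta_0\tau^s}\,\chi_\varpi\big(g_0e^{k^{-1/s}\tau\xi_0}\,l\big)\int_{\fn_\varsigma}W_\xi W_{\tau^r\hat\delta}\,\gamma_{A_\varsigma}(lw)\,d\xi\,d\tau\,dl+o(d_\varpi)\bigg].
\end{multline*}
For $s<2r$ the integral in $\tau$ is an improper one.
\end{thm}

When $G_m$ is finite, the order of growth thus exceeds $k^{(\n-\g)/2}$ by the factor $k^{1/2-1/s}\ge k^{1/6}$. For a torus and $s=3$, the integral in $\tau$ is an Airy function of $k^{-1/3}\langle\varpi,\xi_0\rangle$. The alternative between $s<2r$ and $s=2r$ parallels the one known for convolution powers of complex sequences \cite{rs}.

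The following examples illustrate these statements.

\begin{exmp}
Let $M=\mathbb P^2$, $L=\cO(1)$, $\Lambda=S^2\subset S^5$ and $f=1$. Let the circle act by $(z_0,e^{it}z_1,e^{-it}z_2)$, and take $x=(1,0,0)$, which lies over a singular point of $\Phi$. Then $Y_x=G\times\{\pm x\}$ and the contact is clean. Theorem \ref{thm:clean} gives
\[
u_{k,0}(x+w/\sqrt k)=\big(1+(-1)^k\big)\,\frac{2k}\pi\,e^{-|w|^2/2}\,I_0(w_1w_2)+O(k^{1/2}),
\]
where $I_0$ is the modified Bessel function. A Bessel profile for the kernel of this action is computed in \cite{gal}.
\end{exmp}

\begin{exmp}\label{ex:toric}
Let $M=(\mathbb P^1)^{\n}$ and $L=\cO(2,\ldots,2)$. Let the $\n$-torus rotate the factors, leaving invariant the section $\mathsf s$ given by the product of the $2z_0z_1$'s. Where $\mathsf s\ne0$, there are coordinates $(\vartheta,t,p)$ on $X$ in which the torus translates the angles $t$, and
\[
\alpha=d\vartheta+p\cdot dt,\qquad \mathsf s=e^{i\vartheta}\prod\nolimits_j(1-p_j^2)^{1/2}.
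\]
A real function $S$ on the torus with $|\partial_jS|<1$ defines the Legendrian submanifold $\Lambda=\{\vartheta=-S(t),\ p=dS(t)\}$. The invariant sections of $L^{\otimes k}$ are the multiples of $\mathsf s^k$, and $\|\mathsf s^k\|^2\sim(\pi^3/k)^{\n/2}$. At $x=(0,0,0)$ we therefore have
\[
u_{k,0}(x)=\frac{\mathcal J(k)}{\|\mathsf s^k\|^{2}},\qquad
\mathcal J(k)=\int e^{ikS}\prod\nolimits_j\big(1-(\partial_jS)^2\big)^{k/2}F\,dt,
\]
where $F$ is $f$ times the density of $\Lambda$. Take $F$ supported near $0$ with $F(0)=1$, and let $\epsilon>0$ be small.
\begin{description}
\item[a):] Let $\n=2$ and $S=\epsilon\sin^2t_1\sin^2t_2$. The integrand is $e^{ikt_1^2t_2^2V(t)}F$, with $V$ analytic and $V(0)=\epsilon$. Apply stationary phase in $t_1$ with large parameter $kt_2^2$, and integrate over $|t_2|\ge k^{-1/2}$. This gives
\[
\mathcal J(k)=e^{i\pi/4}(\pi/\epsilon)^{1/2}\,k^{-1/2}\log k+O(k^{-1/2}),
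\]
so that $|u_{k,0}(x)|\asymp k^{1/2}\log k$.

\item[b):] Let $\n=3$ and $S=\epsilon\sum_j\sin^3t_j$, so that the excess at $t=0$ is $3$. Van der Corput's lemma in each variable gives $\mathcal J(k)=O(k^{-1})$, hence $u_{k,0}(x)=O(k^{1/2})$. On the other hand,
\[
\cV_\varsigma(k)\asymp k^{3/2}\vol\{t\text{ near }0:|S|+|dS|^2\le1/k\}\asymp k^{1/2}\log k,
\]
since each dyadic shell between the radii $k^{-1/3}$ and $k^{-1/4}$ contributes a volume comparable to $1/k$.

\item[c):] Let $\n=1$ and $S=e^{-1/t^2}$ near $0$. Define $t_\pm>0$ by $t_\pm^{-2}=\log k\mp\sqrt{\log k}$, so that $t_+\sim t_-$. On $|t|\le t_-$ the integrand tends uniformly to $1$. By van der Corput's lemma, $|t|\ge t_+$ contributes $O(e^{-\sqrt{\log k}})$. Hence $|u_{k,0}(x)|\asymp(k/\log k)^{1/2}$, and no expansion (\ref{eq:main}) exists.

\item[d):] Let $\n=2$ and $S=\epsilon\sin^2t_1\sin t_2$, and keep only the action of the first circle. Then $r=2$, $s=4$ and $\theta_0=0$. For $w=\upsilon\delta_0$, Theorem \ref{thm:one} gives a leading term proportional to $k^{3/4}\int e^{-|\delta_0|^2(\upsilon+\tau^2)^2}d\tau$, which is not Gaussian in $\upsilon$.
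\end{description}
\end{exmp}

\begin{rem}
In the transversal case our leading coefficient agrees with that of \cite{dp} at $w=0$. Its dependence on $w$ differs from the explicit quadratic forms given in \S3 there. For $\n=\g=1$ and $\Lambda$ orthogonal to the orbit, we find the decay $e^{-\upsilon^2}$ at distance $\upsilon/\sqrt k$ from $\Phi^{-1}(0)$, rather than $e^{-\upsilon^2/4}$. The former value can be checked directly on $\mathsf s^k$.
\end{rem}

A few words on the method. We write the character as an integral over $\cO$, as in the shifting trick of \cite{gs}. We then move the cycle $G$ inside its complexification, in the direction in which the Kempf--Ness norm \cite{kn} decreases. This produces a complex phase whose imaginary part controls the square of its gradient. The degenerate critical points are treated by resolution of singularities and the Mellin transform. That technique is classical for real and for purely imaginary phases \cite{at}, \cite{mal}, \cite{agv}, and Ramacher \cite{ram} has used desingularization for integrals attached to singular moment maps. In \S\ref{sub:res} we prove the variant needed here. The idea behind iii), that no cancellation can occur at an exponent smaller than $1$, goes back to Varchenko \cite{var}. We do not determine the exact order of growth when the excess exceeds $2$ or when $\dim\cO>0$.

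As an application, in \S\ref{sec:herm} we expand the Hermitian products of the states attached to any two real-analytic Legendrian submanifolds.

\section{Preliminaries}

This section contains the integral representation on which all the proofs rest, and the asymptotic analysis of integrals of that type. Part i) of Theorem \ref{thm:main} is proved in \S\ref{sub:rep}.

\subsection{The Szeg\H{o} kernel.}

We use the following form of the Boutet de Monvel--Sj\"ostrand parametrix \cite{bs}; see \cite{ch}, \cite{sz}, \cite{bbs}. Uniformly on $X\times X$,
\begin{equation}\label{eq:szego}
\Pi_k(x,y)=(k/\pi)^{\n}\,E(x,y)^k\,s_k\big(\pi(x),\pi(y)\big)+O(k^{-\infty}).
\end{equation}
Here $s_k$ is supported near the diagonal and has a smooth expansion in powers of $k^{-1}$, whose first term equals $1$ on the diagonal. The function $E$ is smooth near $\{\pi(x)=\pi(y)\}$. It satisfies $E(e^{i\vartheta}x,e^{i\vartheta'}y)=e^{i(\vartheta-\vartheta')}E(x,y)$ and, uniformly in $x$,
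\begin{equation}\label{eq:E}
\log E(x+u,x+v)=-i\omega(u,v)-\tfrac12|u-v|^2+O(|u|^3+|v|^3).
\end{equation}
It is built from an almost analytic extension of a local K\"ahler potential, and may be taken real-analytic when $h$ is. With $\mathsf d=\dist(\pi(x),\pi(y))$ small, (\ref{eq:E}) implies
\begin{equation}\label{eq:dE}
|E(x,y)|\le e^{-c\,\mathsf d^2},\qquad d\log E=i(\alpha_x-\alpha_y)+O(\mathsf d).
\end{equation}
In the chart $(\vartheta,z)\mapsto e^{i\vartheta}(x+z)$, the form $\alpha-d\vartheta$ is the primitive of $2\omega$ that vanishes on radial vectors. Hence
\begin{equation}\label{eq:alpha}
\alpha=d\vartheta+\omega_m(z,dz)+O(|z|^2).
\end{equation}
Finally, our sign convention gives $d\langle\Phi,\xi\rangle=2\omega(\xi_M,\cdot)$.

\subsection{The integral representation.}\label{sub:rep}

Let $\lambda=\varpi+k\nu$. On $Z=G\times\cO\times\Lambda$, with points $z=(g,o,y)$, consider the Lipschitz function
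\[
\Delta(z)=|o-\mu|+|g\mu-\mu|+\dist\big(gm,\pi(y)\big).
\]
Its zero set is a copy of $Y_x$. When $\mu\in\cO$, we view $G_\mu\times\Lambda$ as the submanifold $G_\mu\times\{\mu\}\times\Lambda$ of $Z$.

\begin{lem}\label{lem:rep}
There are smooth functions $\Psi(z)$, $\ell(z,w)$ and $B_j(z,w)$, defined for $z$ near $Y_x$, such that for every $R$
\begin{equation}\label{eq:rep}
u_{k,\lambda}\Big(x+\frac w{\sqrt k}\Big)=d_\lambda^2\,k^{\n}\Big[\sum_{j<2R}k^{-j/2}\int_Ze^{ik\Psi+\sqrt k\,\ell}\,B_j\,dz+O(k^{-R})\Big].
\end{equation}
The $B_j$ are supported in an arbitrarily small neighbourhood of $Y_x$, and vanish for $y\notin\operatorname{supp}f$. The phase $\Psi$ is defined modulo $2\pi$, does not depend on $\varpi$ or $f$, and
\begin{equation}\label{eq:damp}
\Im\Psi\ge c\Delta^2,\qquad |d\Psi|+|\ell|\le C\Delta .
\end{equation}
On $G_\mu\times\Lambda$, the difference $\Psi-\theta$ is a smooth function of $(g,\delta)$, equal to $\frac i2|\delta|^2+O(|\delta|^3)$.
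\end{lem}

\textit{Proof.} Let $v_\lambda$ denote a unit highest weight vector of $V_\lambda$. We may take $v_\lambda=v_\varpi\otimes v_\nu^{\otimes k}$. For $o=g'\nu\in\cO$ put $v_o=g'v_\nu$. This vector is defined up to a phase, and $o\mapsto[v_o]$ is an equivariant embedding of $\cO$ in $\mathbb P(V_\nu)$. By Schur's lemma, $\chi_\lambda(g)=d_\lambda\int_G\langle gg'v_\lambda,g'v_\lambda\rangle\,dg'$. Thus
\[
\chi_\lambda(g)=d_\lambda\int_{\cO}\phi(g,o)^k\,\beta(g,o)\,do,\qquad \phi(g,o)=\langle gv_o,v_o\rangle,
\]
where $do$ is the invariant probability measure, and $\beta(g,o)$ is the average of $\langle gg'v_\varpi,g'v_\varpi\rangle$ over those $g'$ with $g'\nu=o$.

The complexification $G^{\mathbb C}$ acts holomorphically on $L^*$ \cite{gs}, and $u_k$ extends to a holomorphic function on $L^*$, homogeneous of degree $k$. For fixed $o$ and $x'\in X$, the function $F(g)=\phi(g,o)^k\beta(g,o)u_k(gx')$ is therefore holomorphic on $G^{\mathbb C}$. The integral $\int_GF(gg')\,dg$ is holomorphic in $g'\in G^{\mathbb C}$ and constant on $G$, so it is constant. Consequently, by (\ref{eq:iso}),
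\begin{equation}\label{eq:shift}
u_{k,\lambda}(x')=d_\lambda^2\int_{\cO}\int_G\phi(\tilde g,o)^k\,\beta(\tilde g,o)\,u_k(\tilde gx')\,dg\,do,\qquad \tilde g=g\,e^{i\eta},
\end{equation}
where we choose $\eta=\epsilon\,(o-\mu)$ with $\epsilon>0$ small and fixed.

At $\tau=0$, the derivatives of $\log|e^{i\tau\eta}x'|$ and $\log|e^{i\tau\eta}v_o|$ are $\langle\Phi(\pi(x')),\eta\rangle$ and $-\langle o,\eta\rangle$. For $x'=x+v$ and small $\epsilon$, it follows that
\begin{equation}\label{eq:KN}
\begin{split}
\log\big(|\tilde gx'|\,|\tilde gv_o|\big)&=\langle\Phi(\pi(x'))-o,\eta\rangle+O(|\eta|^2)\\
&\le-\tfrac\epsilon2|o-\mu|^2+C|v|\,|o-\mu| .
\end{split}
\end{equation}
For $v=w/\sqrt k$ this is at most $C/k$. We may therefore insert (\ref{eq:szego}) in (\ref{eq:shift}) with an error $O(k^{-\infty})$. Extending $E$ homogeneously in its first variable, we obtain $d_\lambda^2k^{\n}$ times the integral over $Z$ of the $k$-th power of
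\[
\mathcal E(z,v)=\phi(\tilde g,o)\,E\big(\tilde g(x+v),y\big),
\]
against a classical symbol that contains the factor $f(y)$.

We have $|\phi(\tilde g,o)|\le|\tilde gv_o|\exp\big(-c\dist(\tilde g[v_o],[v_o])^2\big)$, and $\tilde g$ is at distance $O(|o-\mu|)$ from $g$. Together with (\ref{eq:dE}) and (\ref{eq:KN}), this yields $|\mathcal E(z,0)|\le e^{-c\Delta^2}$. Hence the complement of any neighbourhood of $Y_x$ contributes $O(k^{-\infty})$. Near $Y_x$ define $\Psi$ and $\ell$ by
\[
e^{i\Psi(z)}=\mathcal E(z,0),\qquad \ell(z,w)=d_v\log\mathcal E(z,0)\,(w).
\]

To prove the second bound in (\ref{eq:damp}), regard $\tilde g\in G^{\mathbb C}$, $o$, $y$ and $v$ as independent variables. Since $|\eta|\le C\Delta$, it suffices to show that $d\log\mathcal E=O(\Delta)$ at $\tilde g=g$, $v=0$. Let $\xi=\tilde g^{-1}d\tilde g$, a form with values in $\fg^{\mathbb C}$. Now $gv_o=\phi\,v_o+O(\Delta)$ and $g^{-1}v_o=\bar\phi\,v_o+O(\Delta)$, while $|v_o|=1$. So $d\log\phi=i\langle o,\xi\rangle+O(\Delta)$. Both $\Lambda$ and the curves $\tau\mapsto x+\tau v$ are horizontal, so (\ref{eq:dE}) gives $d\log E=-i\langle\mu,\xi\rangle+O(\Delta)$. The sum of the two is $O(\Delta)$, as required.

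By (\ref{eq:damp}), $|e^{ik\Psi+\sqrt k\ell}|\le Ce^{-ck\Delta^2}$. The function $k\log\mathcal E(z,w/\sqrt k)-ik\Psi-\sqrt k\,\ell$ is smooth in $(z,w,k^{-1/2})$ up to $k^{-1/2}=0$. Expanding its exponential and the symbol in powers of $k^{-1/2}$ gives (\ref{eq:rep}). Finally, on $G_\mu\times\Lambda$ we have $\eta=0$ and $e^{i\Psi}=E(g\star x,y)$, so the last assertion follows from (\ref{eq:E}). \hfill$\square$

\bigskip

Since $d_\lambda$ grows polynomially in $k$, the case $Y_x=\emptyset$ of the Lemma is part i) of Theorem \ref{thm:main}. Another consequence is that, on $G_\mu\times\Lambda$ near a point $\varsigma\in Y_x$,
\begin{equation}\label{eq:dtheta}
|d\theta|\le C|\delta|,\qquad |\Psi-\Psi(\varsigma)|\asymp N_\varsigma .
\end{equation}

\begin{lem}\label{lem:split}
Let $(z',z'')$ be coordinates on $Z$ centered at $\varsigma\in Y_x$, such that $|z''|\le C\Delta$. Then
\[
|\Psi(z',z'')-\Psi(\varsigma)|\asymp|\Psi(z',0)-\Psi(\varsigma)|+|z''|^2 .
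\]
\end{lem}

\textit{Proof.} As $\Delta$ is Lipschitz, $\Delta(z',z'')\asymp\Delta(z',0)+|z''|$. By (\ref{eq:damp}),
\[
|\Psi(z',z'')-\Psi(z',0)|+|z''|^2\le C\big(\Delta(z',0)^2+|z''|^2\big).
\]
Since $\Psi(\varsigma)$ is real and $\Im\Psi\ge c\Delta^2$, the right hand side is bounded by a multiple of either of the two quantities being compared. \hfill$\square$

\subsection{Tame points.}

\textit{Proof of Proposition \ref{prop:tame}.} Fix $\varsigma=(g_0,y_0)\in Y_x$ and put $P_0=(\theta-\theta(\varsigma))^2+|\delta|^4$. This is a smooth function, and $P_0\asymp N_\varsigma^2$.

In case a), $X$, $\alpha$, the metric and the action are real-analytic, and hence so is $P_0$.

In case b), write $g=g_0e^\xi l$, with $\xi\in\fg_\mu\cap\fg_m^\perp$ small and $l\in G_m$ near the identity. Since $l\star x=x$, the function $P_0$ depends only on $t=(\xi,y)$; we center these coordinates at $\varsigma$. By hypothesis $\dist(y,y_0)^r\le C|\delta|$, and clearly $|\xi|\le C(|\delta|+\dist(y,y_0))$. Thus $P_0\ge c|t|^{4r}$, and $P_0$ is comparable to its Taylor polynomial of degree $4r$.

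In case c), choose coordinates in which $Y_x=\{z''=0\}$. Then $|\delta|\asymp|z''|$, and $\theta-\theta(\varsigma)=O(|z''|^2)$ by (\ref{eq:dtheta}). So $P_0\asymp|z''|^4$. \hfill$\square$

\subsection{Integrals with a degenerate complex phase.}\label{sub:res}

\begin{prop}\label{prop:res}
Let $\Psi$ be a smooth function near $0\in\mathbb R^d$, with $\Psi(0)=0$ and $\Im\Psi\ge0$. Suppose that $|\Psi|^2\asymp P$ for a real-analytic function $P$. Then there are a neighbourhood $U$ of $0$, a rational number $\kappa\ge0$, and integers $q\ge1$ and $b\ge0$ with the following properties.
\begin{description}
\item[i):] For every neighbourhood $U'\subseteq U$ of $0$, one has $\vol(U'\cap\{|\Psi|\le\epsilon\})\asymp\epsilon^\kappa|\log\epsilon|^b$ as $\epsilon\to0$.
\item[ii):] $|\Psi|\le C|d\Psi|$ on $U$.
\item[iii):] Let $\ell(z,w)$ and $B(z,w)$ be smooth, with $w$ in a compact ball. Suppose that $B$ has compact support in $U$ and $|\ell|^2\le C\,\Im\Psi$. Then $\int e^{ik\Psi+\sqrt k\ell}B\,dz$ has an asymptotic expansion in the functions $k^{-a}(\log k)^j$, where $a\in\frac1q\mathbb Z$ and $0\le j<d$. The expansion is uniform in $w$, its coefficients are continuous, and all its terms are $O(k^{-\kappa}(\log k)^b)$.
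\end{description}
\end{prop}

\textit{Proof.} If $P$ vanishes identically, so do $\Psi$ and $\ell$, and we take $\kappa=b=0$. Otherwise we apply Hironaka's theorem \cite{hir}, in the form stated in \cite[Theorem 2.3]{wat}. There is a proper real-analytic map from a $d$-dimensional manifold onto a neighbourhood of $0$, which is an isomorphism over $\{P\ne0\}$. Near each point over $0$ there are coordinates in which the pull-back of $P$ and the Jacobian are monomials times nowhere vanishing functions.

Cover the fibre over $0$ by finitely many small charts of this kind, centered on the fibre. By properness they cover the inverse image of a neighbourhood $U$ of $0$. The exponents of $P$ are even, since $P\ge0$. Split each chart into orthants, and substitute $\pm t_i^2$ for its $i$-th coordinate. We obtain finitely many maps $\sigma$, defined on boxes $[0,c]^d$, with multi-indices $I\ne0$ and $J$ such that
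\[
|\Psi\circ\sigma|\asymp t^{2I},\qquad |\ell\circ\sigma|\le Ct^I,\qquad |\det d\sigma|=t^J\cdot(\text{a positive smooth function}).
\]
A smooth function on a box that is bounded by a monomial is divisible by it, by Taylor's formula in one variable at a time. Hence
\[
\Psi\circ\sigma=t^{2I}V(t),\qquad \ell\circ\sigma=t^I\mathcal L(t,w),
\]
with $V$ and $\mathcal L$ smooth and $V$ nowhere zero. Say $I_1>0$. The charts could have been chosen arbitrarily small, so we may assume
\begin{equation}\label{eq:euler}
|2I_1V+t_1\partial_1V|\ge c .
\end{equation}
Then $|\Psi\circ\sigma|\le C|t_1\partial_1(\Psi\circ\sigma)|\le C|d\Psi|\circ\sigma$, which proves ii).

In any box with a corner at $0$, the measure of $\{t^{2I}\le\epsilon\}$ for $t^Jdt$ is comparable to $\epsilon^{\kappa'}|\log\epsilon|^{b'}$. Here $\kappa'=\min_i(J_i+1)/(2I_i)$, and $b'+1$ is the number of indices attaining the minimum. Each $\sigma^{-1}(U')$ contains such a box. So i) holds, with $(\kappa,b)$ the dominant pair among the $(\kappa',b')$.

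Let us prove iii). Put $\tau=\sqrt k$ and $\Theta(\rho,t)=i\rho^2V+\rho\mathcal L$. By a partition of unity, it is enough to consider
\[
\mathcal I(\tau)=\int_{[0,c]^d}\big(e^\Theta B\big)(\tau t^I,t)\;t^J\,dt,
\]
with a new smooth amplitude $B$ vanishing near the faces $t_i=c$. The hypothesis on $\ell$ gives $|\mathcal L|^2\le C\,\Im V$, so that $|e^\Theta|\le C$ for all $\rho\ge0$.

We first make the amplitude decay in $\rho$. Let $\mathcal D=I_1\rho\,\partial_\rho+t_1\partial_1$. For any smooth $K(\rho,t)$ vanishing near the faces $t_i=c$,
\[
\int\big[(\mathcal D+J_1+1)K\big](\tau t^I,t)\,t^Jdt=\int\partial_1\big(t_1\,K(\tau t^I,t)\,t^J\big)\,dt=0 .
\]
By (\ref{eq:euler}), $|\mathcal D\Theta|\ge c\rho^2$ for $\rho\ge\rho_0$. Let $\chi(\rho)$ be smooth, equal to $0$ for $\rho\le\rho_0$ and to $1$ for $\rho\ge2\rho_0$. Taking $K=e^\Theta\chi B/\mathcal D\Theta$, we see that $\mathcal I$ is unchanged when $B$ is replaced by
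\[
(1-\chi)B-(\mathcal D+J_1+1)\big(\chi B/\mathcal D\Theta\big).
\]
This operation lowers by two the order of $B$ as a symbol in $\rho$. After $Q'$ steps,
\[
\mathcal I(\tau)=\int K(\tau t^I,t)\,t^Jdt,\qquad |\partial_t^\gamma K(\rho,t)|\le C_\gamma(1+\rho)^{2|\gamma|-2Q'} .
\]

Now fix $R>0$. Choose an integer $Q\ge2$ with $Q>R\max_iI_i$, and then $Q'$ with $2Q'>R+2dQ$. Put $\hat K(s,t)=\int_0^\infty K(\rho,t)\rho^{s-1}d\rho$. For small $\Re s>0$, Fubini's theorem and $Q$ integrations by parts in each $t_i$ give
\begin{align*}
\int_0^\infty\mathcal I(\tau)\,\tau^{s-1}d\tau&=\int t^{J-sI}\,\hat K(s,t)\,dt\\
&=\prod_{i=1}^d\prod_{j=1}^Q\frac1{sI_i-J_i-j}\int t^{J-sI}(t_1\cdots t_d)^Q\,(\partial_1\cdots\partial_d)^Q\hat K\,dt .
\end{align*}
The last integral is holomorphic and bounded on each strip $0<s_0\le\Re s\le R$. Since $I_1>0$, the product in front of it is $O(|s|^{-2})$ at infinity. We may therefore apply Mellin inversion, and move the contour to the line $\Re s=R$, which we may assume free of poles. The remainder is $O(\tau^{-R})$, uniformly in $w$.

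The poles lie at the points $s=(J_i+j)/I_i$ and have order at most $d$. Each contributes $k^{-s/2}$ times a polynomial in $\log k$, of degree less than the order of the pole. There is no pole to the left of $s=2\kappa'$, and the order at that point is at most $b'+1$. As $R$ is arbitrary and asymptotic coefficients are unique, iii) follows. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}.}

\subsection{The asymptotic expansion.}\label{sub:exp}

Let $x$ be tame and $\varsigma\in Y_x$. The submanifold $G_\mu\times\Lambda\subseteq Z$ has codimension $2\dim\cO$. Take on it a chart $z'$ as in Definition \ref{def:main} iv), and complete this by normal coordinates $z''$. Then $|z''|\asymp|o-\mu|+|g\mu-\mu|\le\Delta$. By Lemma \ref{lem:split} and (\ref{eq:dtheta}),
\begin{equation}\label{eq:compare}
|\Psi-\Psi(\varsigma)|\asymp N_\varsigma(z')+|z''|^2 .
\end{equation}
Thus $|\Psi-\Psi(\varsigma)|^2\asymp P(z')+|z''|^4$, and Proposition \ref{prop:res} applies to $\Psi-\Psi(\varsigma)$. By (\ref{eq:damp}), $\ell$ satisfies the hypothesis of its part iii).

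Part ii) of that Proposition and (\ref{eq:damp}) give
\begin{equation}\label{eq:loj}
|\Psi-\Psi(\varsigma)|\le C\Delta\quad\text{near }\varsigma .
\end{equation}
So $\zeta=e^{i\Psi}$ is locally constant on the compact set $Y_x$, and takes finitely many values.

By Weyl's formula, $d_{\varpi+k\nu}$ is a polynomial in $k$ of degree $\frac12\dim\cO$. By (\ref{eq:compare}) and Proposition \ref{prop:res} i), $\cV_\varsigma$ has the stated form, and in a small neighbourhood of $\varsigma$
\[
d_\lambda^2\,k^{\n}\,\vol\{z:|\Psi-\Psi(\varsigma)|\le1/k\}\asymp\cV_\varsigma(k).
\]

Cover $Y_x$ by finitely many of the neighbourhoods provided by Proposition \ref{prop:res}, and insert a partition of unity in (\ref{eq:rep}). For each $j$, the piece centered at $\varsigma$, multiplied by $d_\lambda^2k^{\n-j/2}$, is $\zeta(\varsigma)^k$ times an expansion whose terms are $O(k^{-j/2}\cV_\varsigma(k))$. The denominators of the exponents depend only on $\Psi$, and $\dim Z\le\n+2\g$. Summing over the pieces and over $j$ proves ii).

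\begin{rem}
So far we have used only that $\Lambda$ is horizontal. Parts i) and ii) therefore hold for compact horizontal submanifolds of any dimension, that is, for the isotropic states of \cite{i1}.
\end{rem}

\subsection{Integration in the nondegenerate directions.}

In the rest of this section $\nu=0$ and $\Phi(m)=0$, so that $Z=G\times\Lambda$. For $(g,y)$ near $Y_x$, let $A(g,y)\subseteq T_mM$ be the parallel transport of $g^{-1}d\pi(T_y\Lambda)$ along the short geodesic to $m$. We identify it isometrically with $T_y\Lambda$.

Let $T\subseteq G\times\Lambda$ be a submanifold lying close to $Y_x$, whose projection to $G$ is an immersion. Its components may have different dimensions, and we take it relatively compact in a larger submanifold of the same kind. Give $T$ the density $dt$ induced from $G$. For $t=(g,y)\in T$, let $\fn_t\subseteq\fg$ be the orthocomplement of the left translate of the projected tangent space.

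\begin{prop}\label{prop:gauss}
Suppose that $T$ meets $Y_x$ and contains all points of $Y_x$ with $y\in\operatorname{supp}f$. Suppose also that
\begin{equation}\label{eq:star}
|\delta(t)+\xi_M-v|\ge c\big(|\delta(t)|+|\xi|+|v|\big)\qquad(t\in T,\ \xi\in\fn_t,\ v\in A(t)).
\end{equation}
Then, uniformly in $\varpi$,
\begin{multline*}
u_{k,\varpi}\Big(x+\frac w{\sqrt k}\Big)=d_\varpi\Big(\frac{2k}\pi\Big)^{\n/2}\int_Tk^{-\frac12\dim\fn_t}\bigg[O\big(d_\varpi k^{-1/2}e^{-ck|\delta(t)|^2}\big)\\
+e^{ik\theta(t)}f(y)\int_{\fn_t}\chi_\varpi\big(ge^{\xi/\sqrt k}\big)\,W_\xi W_{\sqrt k\delta(t)}\gamma_{A(t)}(w)\,d\xi\bigg]dt .
\end{multline*}
\end{prop}

\textit{Proof.} Insert (\ref{eq:szego}) in (\ref{eq:iso}). The only property of the character we shall use is $|\chi_\varpi|\le d_\varpi$. Up to $O(d_\varpi^2k^{-\infty})$, the integral may be restricted to a thin tubular neighbourhood of $T$. We parametrize this by $(t,\xi,v)\mapsto(ge^\xi,y_v)$, where $\xi\in\fn_t$, $v\in A(t)$, and $y_v$ is the Riemannian exponential of $v$ in $\Lambda$. The Jacobian is $1+O(|\xi|+|v|)$.

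Write $O_j$ for terms of order $j$ in $(\delta,\xi,v,w)$. Along the curve $\tau\mapsto e^{\tau\xi}(x+w)$, the form $\alpha$ takes the value $-\langle\Phi,\xi\rangle=-2\omega(\xi_M,w)+O_3$. The curve $\tau\mapsto g^{-1}y_{\tau v}$ is horizontal and starts at $e^{-i\theta}(x-\delta)$. Integrating (\ref{eq:alpha}) along these two curves gives
\begin{align*}
e^\xi(x+w)&=e^{-i\omega(\xi_M,w)+iO_3}\,\big(x+(w+\xi_M+O_2)\big),\\
g^{-1}y_v&=e^{-i\theta+i\omega(\delta,v)+iO_3}\,\big(x+(v-\delta+O_2)\big).
\end{align*}
Put $w'=w+\xi_M$. By (\ref{eq:E}) at the point $gx$, we have $\log E(ge^\xi(x+w),y_v)=i\theta+\mathcal Q+O_3$, where
\[
\mathcal Q=-i\omega(\xi_M,w)-i\omega(\delta,w')-i\omega(w'+\delta,v)-\tfrac12|w'+\delta-v|^2 .
\]
A Gaussian integration shows that $\int_Ae^{\mathcal Q}dv=(2\pi)^{\n/2}\,W_\xi W_\delta\gamma_A(w)$.

Now replace $(\xi,v,w)$ by $(\xi,v,w)/\sqrt k$, and set $\rho=\sqrt k|\delta|+|\xi|+|v|$. By (\ref{eq:star}), both $|E|^k$ and $|e^{k\mathcal Q}|$ are at most $Ce^{-c\rho^2}$. The exponents of $E^k$ and $e^{ik\theta+k\mathcal Q}$ differ by $O(k^{-1/2}(1+\rho)^3)$. Since $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, the two exponentials differ by $O(k^{-1/2}e^{-c\rho^2})$. The product of $s_k$, $f(y_{v/\sqrt k})$ and the Jacobian is $f(y)+O(k^{-1/2}(1+\rho))$. Integration in $v$ and $\xi$ completes the proof. \hfill$\square$

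\subsection{A slice through a point of tangency.}\label{sub:slice}

Fix $\varsigma=(g_0,y_0)\in Y_x$. Let $\fe=\{\xi\perp\fg_m:\xi_M\in A_\varsigma\}$, so that $\dim\fe=e(\varsigma)$ and $\fg=\fg_m\oplus\fe\oplus\fn_\varsigma$. The differential of $\delta$ at $\varsigma$ is $(\xi,v)\mapsto\xi_M-v$. It maps $\fn_\varsigma\oplus A_\varsigma$ isomorphically onto $A_\varsigma+T_m(Gm)$. By the implicit function theorem, for small $t\in\fe$ there are unique
\[
g(t)=g_0\exp(t+\xi(t)),\quad \xi(t)\in\fn_\varsigma\text{ small},\qquad y(t)\text{ near }y_0,
\]
such that $\delta(t)=\delta(g(t),y(t))$ is orthogonal to $A_\varsigma+T_m(Gm)$. Differentiating at $0$ shows that $\xi(t)$ and $\delta(t)$ are $O(|t|^2)$, and that $t\mapsto y(t)$ is an immersion.

Let $T=\{(g(t)l,y(t)):t\in\fe\text{ small},\ l\in G_m\}$. By uniqueness, $T$ contains every point of $Y_x$ with $y$ near $y_0$. Condition (\ref{eq:star}) follows by continuity from the orthogonality of $\delta(t)$.

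Write $lx=\zeta_m(l)\,x$ for $l\in G_m$. Since $\Phi(m)=0$, the character $\zeta_m$ is trivial on the identity component; its order is $p$. Right translation by $l$ multiplies $e^{i\theta}$ by $\zeta_m(l)$, and transforms $\delta$, $A$ and $\fn_t$ by $l^{-1}$. For $f$ supported near $y_0$, Proposition \ref{prop:gauss} therefore becomes
\begin{multline}\label{eq:slice}
u_{k,\varpi}\Big(x+\frac w{\sqrt k}\Big)=d_\varpi\Big(\frac{2k}\pi\Big)^{\n/2}k^{-\frac12\dim\fn_\varsigma}\bigg[\int_{G_m}\zeta_m(l)^k\int_{\fe}e^{ik\theta(t)}F(t,l)\,dt\,dl\\
+O\Big(d_\varpi k^{-1/2}\int e^{-ck|\delta(t)|^2}dt\Big)\bigg].
\end{multline}
Here $t$ stays near $0$ and, with a smooth Jacobian $D$ such that $D(0)=1$,
\[
F(t,l)=D(t)\,f(y(t))\int_{\fn_t}\chi_\varpi\big(g(t)e^{\xi/\sqrt k}\,l\big)\,W_\xi W_{\sqrt k\delta(t)}\gamma_{A(t)}(lw)\,d\xi .
\]

\subsection{The order of growth.}

We now prove iii). Take $w=0$ and $k\in p\mathbb N$, so that $\zeta_m^k=1$. Since $\varpi$ is fixed, replacing $\chi_\varpi(g(t)e^{\xi/\sqrt k}l)$ by $\chi_\varpi(g(t)l)$ only affects the error term in (\ref{eq:slice}).

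The function $W_\xi W_{\sqrt k\delta}\gamma_A(0)$ is the exponential of a quadratic form in $(\xi,\sqrt k\delta)$. By (\ref{eq:star}), its modulus is at most $e^{-c(|\xi|^2+k|\delta|^2)}$. Its integral in $\xi$ therefore equals $D_1(t)e^{-k\mathsf q(t)}$, where $D_1$ is continuous and nowhere zero, and $\mathsf q(t)$ is quadratic in $\delta(t)$. Letting $k\to+\infty$ in the bound on the modulus gives $\Re\,\mathsf q\ge c|\delta|^2$. Set $\psi(t)=\theta(t)-\theta(0)+i\mathsf q(t)$. Then $\Im\psi\ge0$, $|\psi|\asymp N_\varsigma(g(t),y(t))$, and
\begin{gather}
\zeta(\varsigma)^{-k}u_{k,\varpi}(x)=k^{(\n-\dim\fn_\varsigma)/2}\Big[\mathcal S(k)+O\Big(k^{-1/2}\int e^{-ck|\delta|^2}dt\Big)\Big],\label{eq:S}\\
\mathcal S(k)=\int_{\fe}e^{ik\psi(t)}f(y(t))\,\Gamma(t)\,dt .\notag
\end{gather}
The function $\Gamma$ is continuous and independent of $f$, and $\Gamma(0)\ne0$ by the hypothesis on $\chi_\varpi$.

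Apply Lemma \ref{lem:split} in the tubular coordinates around $T$, with $z''=(\xi,v)$. It gives $N_\varsigma\asymp|\psi(t)|+|\xi|^2+|v|^2$. Since the form of $\cV_\varsigma$ is already known, there are $\kappa$ and $b$ such that, in every small neighbourhood of $t=0$,
\[
\vol\{|\psi|\le\epsilon\}\asymp\epsilon^\kappa|\log\epsilon|^b,\qquad
\cV_\varsigma(k)\asymp k^{(\n-\dim\fn_\varsigma)/2}\,k^{-\kappa}(\log k)^b .
\]
As $\delta=O(|t|^2)$, (\ref{eq:dtheta}) implies $\psi=O(|t|^3)$. Therefore
\[
\kappa\le e(\varsigma)/3\le2/3 .
\]
By (\ref{eq:loj}), $|\psi|\le C|\delta|$. The error term in (\ref{eq:S}) is thus at most
\[
Ck^{-1/2}\int e^{-ck|\psi|^2}dt=O\big(k^{-(1+\kappa)/2}(\log k)^b\big)=o\big(k^{-\kappa}(\log k)^b\big).
\]

If the support of $f$ is small, the neighbourhoods in \S\ref{sub:exp} can be centered at points $(g_0l,y_0)$, $l\in G_m$. At all these points $\zeta^k=\zeta(\varsigma)^k$, and the volumes are comparable to $\cV_\varsigma$. So the expansion (\ref{eq:main}) shows that, for some constant $\varrho$,
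\[
\mathcal S(k)=(\varrho+o(1))\,k^{-\kappa}(\log k)^b\qquad(k\in p\mathbb N).
\]
It remains to prove that $\varrho\ne0$.

Write $(1-\rho)^{-5/6}=\sum_{j\ge0}c_j\rho^j$, so that $c_j\asymp j^{-1/6}$ for $j\geq1$. For $\rho=1-\epsilon\in(0,1)$,
\begin{equation}\label{eq:abel}
\sum_{j\ge0}c_j\,\rho^j\,\mathcal S(pj)=\int_{\fe}\big(1-\rho e^{ip\psi(t)}\big)^{-5/6}f(y(t))\,\Gamma(t)\,dt .
\end{equation}
Suppose $\varrho=0$. Since $\kappa<5/6$, the left hand side is then $o(\epsilon^{\kappa-5/6}|\log\epsilon|^b)$ as $\epsilon\to0$.

On the right hand side, $1-\rho e^{ip\psi}$ has positive real part, so the argument of its power lies in $[-5\pi/12,5\pi/12]$. We may assume that $|\arg(\Gamma(t)/\Gamma(0))|\le\pi/24$ where $f(y(t))\ne0$. As $f\ge0$, the integrand takes values in a fixed sector of opening less than $\pi$. Its modulus is at least $c\,\epsilon^{-5/6}$ where $t$ is near $0$ and $|\psi|\le\epsilon$. Hence the modulus of (\ref{eq:abel}) is at least $c\,\epsilon^{\kappa-5/6}|\log\epsilon|^b$, a contradiction. Theorem \ref{thm:main} is proved.

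\section{The leading terms.}

\subsection{The clean case.}

\textit{Proof of Theorem \ref{thm:clean}.} Let $z''$ be normal coordinates to $Y_j$ in $Z$; there are $\g+\dim\cO+\n-\mathrm c_j$ of them. Cleanness gives $\Delta\asymp|z''|$. By (\ref{eq:damp}), $\Psi$ is constant on $Y_j$ and differs from that constant by $O(|z''|^2)$, while $\Im\Psi\ge c|z''|^2$ and $\ell=O(|z''|)$.

Replace $z''$ by $z''/\sqrt k$ in (\ref{eq:rep}). Apart from the factor $\zeta_j^k$, each integrand becomes a smooth function of $k^{-1/2}\in[0,1]$. Its derivatives with respect to $k^{-1/2}$ are bounded by polynomials in $z''$ times $e^{-c|z''|^2}$. So its Taylor expansion may be integrated term by term. Since $d_\lambda^2$ is a polynomial of degree $\dim\cO=\g-\dim G_\mu$, the resulting series starts at the power
\[
\dim\cO+\n-\tfrac12(\g+\dim\cO+\n-\mathrm c_j)=\tfrac12(\n-\dim G_\mu+\mathrm c_j).
\]

For $\nu=0$, take $T=Y_x$ in Proposition \ref{prop:gauss}. Its projection to $G$ is an immersion because $\pi|_\Lambda$ is one. On $T$ we have $\delta=0$, and cleanness gives $\fn_t=\fn_\varsigma$ at $t=\varsigma$. Hence (\ref{eq:star}) holds, and the Proposition is the stated formula. \hfill$\square$

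\subsection{The case of excess one.}

\textit{Proof of Theorem \ref{thm:one}.} We use (\ref{eq:slice}), with $\fe=\mathbb R\xi_0$ identified with $\mathbb R$. Finite contact implies that $\delta(t)$ vanishes to a finite order $r\ge2$. By (\ref{eq:dtheta}), $s\ge r+1\ge3$. The error term in (\ref{eq:slice}) is $O(d_\varpi k^{-1/2})=o(d_\varpi k^{-1/s})$.

The first derivatives of $\chi_\varpi$ are bounded by $Cd_\varpi|\varpi|$. The integrand defining $F$ has Gaussian decay in $(\xi,\sqrt k\delta(t))$, by (\ref{eq:star}), and $|t\,\delta'(t)|\le C|\delta(t)|$. Therefore
\begin{equation}\label{eq:F}
|F|\le Cd_\varpi\,e^{-ckt^{2r}},\qquad |\partial_tF|\le Cd_\varpi\big(|t|^{-1}+|\varpi|\big).
\end{equation}

Put $t=k^{-1/s}\tau$ and fix $R\geq1$. Uniformly for $|\tau|\le R$,
\[
k\big(\theta(t)-\theta(0)\big)\to\theta_0\tau^s,\qquad \sqrt k\,\delta(t)\to\tau^r\hat\delta,
\]
and
\[
\chi_\varpi\big(g(t)e^{\xi/\sqrt k}l\big)=\chi_\varpi\big(g_0e^{t\xi_0}l\big)+O\big(d_\varpi|\varpi|\,(t^2+|\xi|k^{-1/2})\big).
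\]
The last error is $o(d_\varpi)(1+|\xi|)$, because $|\varpi|\le Ck^{1/s}$ and $s>2$. So the range $|\tau|\le R$ yields the stated formula, with the integral in $\tau$ restricted to $[-R,R]$.

It remains to bound the tails. If $s=2r$, the first estimate in (\ref{eq:F}) shows that $|\tau|\ge R$ contributes $O(d_\varpi k^{-1/s}e^{-cR^{2r}})$. If $s<2r$, then $|\theta'|\asymp|t|^{s-1}$ and $|\theta''|\le C|t|^{s-2}$. One integration by parts and (\ref{eq:F}) give, with $t_R=Rk^{-1/s}$,
\begin{align*}
\Big|\int_{|t|\ge t_R}e^{ik\theta}F\,dt\Big|&\le\frac{Cd_\varpi}k\Big(t_R^{1-s}+\int_{t_R}^\infty\big(t^{-s}+k^{1/s}t^{1-s}\big)dt\Big)\\
&\le Cd_\varpi\,k^{-1/s}R^{2-s}.
\end{align*}
In both cases the same argument bounds the tail of the integral in the statement. Letting first $k\to+\infty$ and then $R\to+\infty$ concludes the proof. \hfill$\square$

\section{The Hermitian products.}\label{sec:herm}

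Let $\Sigma\subseteq X$ be a second compact Legendrian submanifold, with a function $f'\in\mathcal C^\infty(\Sigma)$, and let $u'_{k,\lambda}$ be the corresponding components. Expansions of the products $(u_{k,\lambda},u'_{k,\lambda})$ are given in \cite{bpu} and \cite{i1} for trivial $G$, and in \cite[\S4]{dp} for a fixed weight, in each case under a clean intersection hypothesis. For real-analytic data no such hypothesis is needed.

\begin{thm}
Suppose that $h$, $\Lambda$ and $\Sigma$ are real-analytic, and let $\lambda=\varpi+k\nu$. There are finitely many $\zeta_j\in S^1$ and an integer $q\ge1$ such that
\[
(u_{k,\lambda},u'_{k,\lambda})\sim\sum_j\zeta_j^k\sum_{a\in\frac1q\mathbb Z}\ \sum_{0\le b<2\n+2\g}\varrho_{j,a,b}\,k^a(\log k)^b ,
\]
where the exponents $a$ that occur are bounded above. If $Y_x=\emptyset$ for every $x\in\Sigma$, the products are $O(k^{-\infty})$.
\end{thm}

\textit{Proof.} The isotypical projector is self-adjoint and $\Pi_k$ is a reproducing kernel, so
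\[
(u_{k,\lambda},u'_{k,\lambda})=\int_\Sigma u_{k,\lambda}(x)\,\overline{f'(x)}\,dx .
\]
The construction in Lemma \ref{lem:rep} depends smoothly on $x$, with uniform constants. Taking $w=0$, we obtain a formula like (\ref{eq:rep}) with $\ell=0$ and with integration over $Z\times\Sigma$. Its amplitudes are supported near the compact set $\{\Delta=0\}$, which is empty under the last hypothesis of the Theorem.

On that set $\Psi$ is real. If $E$ is chosen real-analytic, then $\Psi$ is real-analytic in $(z,x)$. Near each point $z_0$ of $\{\Delta=0\}$ we may therefore apply Proposition \ref{prop:res} to $\Psi-\Psi(z_0)$, with $P=|\Psi-\Psi(z_0)|^2$. A finite partition of unity gives the expansion. \hfill$\square$

\end{document}
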